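\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dn}{\mathcal{D}}
\newcommand{\ms}[1]{\mathsf{#1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{On Stone Inflations of Golden Tetrahedra\\ with Arbitrary Factors and Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogievetsky and Papadopolos proved that the six golden tetrahedra have no stone inflation with a factor $\tau^k$, where $\tau=\frac{1+\sqrt5}{2}$. We prove that no finite family of tetrahedra similar to golden ones, of whatever sizes, has a stone inflation with any factor. More precisely, the scaling ratios of any self-similar system of dissections of such tetrahedra generate a group of rank at least two. This is optimal: we dissect all six tetrahedra with ratios generated by $3$ and $\tau$. We also list all scaled golden tetrahedra that can be built from golden tetrahedra, and all inflation factors that become possible when the tetrahedra are assembled into convex prototiles.
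\end{abstract}

\section{Introduction}

Many quasiperiodic tilings of space are generated by an inflation, which enlarges the tiles and replaces them by tiles of the original size. In the simplest inflations no tile has to be cut. Write $X_{(\lambda)}$ for the polyhedron $X$ scaled by $\lambda$. Following Danzer~\cite{Da}, we say that a family of prototiles has a \emph{stone inflation} with factor $\lambda>1$ if, for every prototile $X$, the polyhedron $X_{(\lambda)}$ can be dissected into congruent copies of prototiles. All dissections in this article are finite. The pieces may be rotated or reflected, and they need not meet face to face.

The \emph{golden tetrahedra} $A,B,C,D,F,G$ are the six tetrahedra with edges $1$ and $\tau$ whose faces are not all congruent. They are the tiles of the icosahedral tilings $\mathcal T^{*(2F)}$. Papadopolos, Hohneker and Kramer~\cite{PHK} found an inflation of these tilings with factor $\tau$; it is stone for $B,D,F$ but not for $A,C,G$. Ogievetsky and Papadopolos~\cite{OP} then proved that the six tiles have no stone inflation with factor $\tau^k$, $k=1,2,\dots$. On the other hand, the Mosseri--Sadoc tiles~\cite{MS}, which are unions of golden tetrahedra, have one with factor $\tau$. The later dissections of Koca et al.~\cite{KK} also concern powers of $\tau$. We know of no earlier result for other factors, or for families containing a shape in several sizes.

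Other factors need a new argument. The obstruction in~\cite{OP} comes from the regular triangular faces, but a regular triangle can be inflated by every integer. We shall see that the tile $A$ can be too.

In Section 2 we recall the Dehn invariant.

In Section 3 we prove the main result: \emph{no finite family of tetrahedra similar to golden tetrahedra has a stone inflation, whatever the sizes and the factor} (Corollary~\ref{c:main}). It follows from Theorem~\ref{t:main}, in which every piece may have its own scaling ratio. The theorem says that the group generated by the ratios contains both a rational number other than $1$ and a number with no rational power.

In Subsection 4.2 we treat the tiles one at a time. For a golden tetrahedron $T$ and $\lambda\neq1$, we show that $T_{(\lambda)}$ can be dissected into golden tetrahedra \emph{exactly when $T=A$ and $\lambda$ is an integer, or $T\in\{B,D,F\}$ and $\lambda/\tau$ is an integer} (Theorem~\ref{t:list}).

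In Subsection 4.3 we show that the main result is sharp. Each of the six tetrahedra can be dissected into smaller similar copies of the six, with ratios of the form $3^i\tau^j$ (Theorem~\ref{t:two}). Consequently there is an infinite family, with sizes bounded above and below, which has a stone inflation.

In Section 5 we assemble golden tetrahedra into convex prototiles. The possible factors are then exactly the numbers $\lambda>1$ of $\Z[\tau]$ whose Galois conjugate has modulus at most $\lambda$ (Theorem~\ref{t:pack}).

From~\cite{OP} we take the invariants of the tiles and two ideas: to split the equations for the invariants by Galois conjugation, and to look at the regular faces. We also use a theorem of Tutte~\cite{Tu} on dissections of a regular triangle. One step in the proof of Theorem~\ref{t:main} is a version, for several tiles, of the known fact that a self-replicating polyhedron has Dehn invariant zero; see~\cite{Deb,MSa}. Substitutions with several ratios were studied by Sadun~\cite{Sa} and by Smilansky and Solomon~\cite{SS}.

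\section{Dehn invariants}

For a polyhedron $P$ with edge lengths $l_i$ and dihedral angles $\theta_i$ at these edges, put
\[
\Dn(P)=\sum_i l_i\otimes\bar\theta_i\ \in\ \R\otimes_\Z(\R/\pi\Z).
\]
Like the volume, this quantity is additive under dissections~\cite{De}. The two invariants scale differently: $\Vol P_{(\lambda)}=\lambda^3\Vol P$, while $\Dn(P_{(\lambda)})=\lambda\Dn(P)$, where $\lambda$ acts on the first factor.

Suppose that $\beta,\delta,\pi$ are linearly independent over $\Q$. Then an element $x\otimes\bar\beta+y\otimes\bar\delta$ determines the vector $(x,y)\in\R^2$. All Dehn invariants below have this form, and we identify them with such vectors.

\section{Inflation of golden tetrahedra}

\subsection{The tiles and their invariants}

Let $K=\Q(\tau)$, and let $x\mapsto x'$ be the conjugation of $K$, so that $\tau'=-\tau^{-1}$. The dihedral angles of the golden tetrahedra are expressed through
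\[
\alpha=\arccos\tfrac1{\sqrt5},\qquad \gamma=\arccos\tfrac{\sqrt5}3,\qquad
\beta=\tfrac12(\pi-\alpha-\gamma),\qquad \delta=\beta+\gamma .
\]
Numerically, $\alpha\approx63.4^\circ$, $\beta\approx37.4^\circ$, $\gamma\approx41.8^\circ$ and $\delta\approx79.2^\circ$. The numbers $\beta,\delta,\pi$ are independent over $\Q$ (see the Appendix). Modulo $\pi$ we have $\bar\alpha=-\bar\beta-\bar\delta$ and $\bar\gamma=\bar\delta-\bar\beta$.

The following data are those of~\cite[Subsection 3.1]{OP}, with the stars dropped from the names of the tiles. The last column follows from the two columns of angles.
\begin{center}\footnotesize
\begin{tabular}{c|l|l|l|c|c}
 & edges & angles at edges $1$ & angles at edges $\tau$ & $12\Vol$ & $\Dn$\\ \hline
$A$ & one short & $\alpha$ & $\gamma,\delta,\delta,\delta,\delta$ & $\tau^3$ & $(-\tau-1,\,5\tau-1)$\\
$B$ & one long & $\pi-\gamma,\beta,\beta,\beta,\beta$ & $\pi-\alpha$ & $1$ & $(\tau+5,\,\tau-1)$\\
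$C$ & two short, adjacent & $\alpha,\alpha$ & $\pi-\alpha,\pi-\delta,\beta,\beta$ & $\tau^2$ & $(3\tau-2,\,-2)$\\
$D$ & two long, adjacent & $\alpha,\beta,\pi-\delta,\pi-\delta$ & $\alpha,\alpha$ & $\tau$ & $(-2\tau,\,-2\tau-3)$\\
$F$ & three long at a vertex & $\delta,\delta,\delta$ & $\alpha,\alpha,\alpha$ & $\tau^2$ & $(-3\tau,\,3-3\tau)$\\
$G$ & three short at a vertex & $\pi-\alpha$ (three times) & $\beta,\beta,\beta$ & $\tau$ & $(3\tau+3,\,3)$
\end{tabular}
\end{center}
Each tile has one or two regular faces. Their side is $\tau$ for $A,C,G$ and $1$ for $B,D,F$. The other faces are golden triangles, whose angles are multiples of $36^\circ$. The dihedral angles along a regular face are $\beta,\beta,\pi-\gamma$ for $B$, and $\delta,\delta,\delta$ for $F$.

Consider the formal sums
\begin{equation}\label{e:Z}
Z_1=A+C+D+F+G,\qquad Z_2=A+B+2C+2F .
\end{equation}
Both have Dehn invariant zero, and their volumes are $3\tau^3/12$ and $6\tau^2/12$. The first lemma is contained in~\cite[Subsection 3.2]{OP}.

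\begin{lemma}\label{l:count}
The six pairs $(\Vol T,\Dn(T))$ are linearly independent over $\Q$. Hence, if a polyhedron is dissected into golden tetrahedra, its volume and Dehn invariant determine the number of tiles of each kind.
\end{lemma}

\begin{proof}
Take a rational combination of the tiles with Dehn invariant zero. After subtracting multiples of $Z_2$ and $Z_1$, it becomes $cC+dD+fF+gG$. The coefficients of $\tau$ and $1$ in its Dehn invariant give
\[
3c-2d-3f+3g=0,\quad 2c=3g,\quad 2d+3f=0,\quad 2c+3d=3f+3g .
\]
The last three equations give $d=f=0$, and the first two then give $c=g=0$. So the original combination lies in the span of $Z_1$ and $Z_2$, whose volumes are independent over $\Q$.
\end{proof}

\begin{lemma}\label{l:pairs}
Let $T$ and $\tilde T$ be different golden tetrahedra, and suppose that $s^3\Vol\tilde T/\Vol T$ is rational for some nonzero $s\in K$. Then $\{T,\tilde T\}$ is one of $\{A,B\}$, $\{C,F\}$, $\{D,G\}$. In each of these pairs the two Dehn invariants are linearly independent over $\R$.
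\end{lemma}

\begin{proof}
Write $\Vol\tilde T/\Vol T=\tau^e$. Since $s^3\tau^e$ equals its conjugate, $(s/s')^3=(-\tau^{-2})^e$. Thus $s/s'$ is a unit of $\Z[\tau]$, so it equals $\pm\tau^j$ for some $j$, and $3j=-2e$. Hence $3$ divides $e$, which leaves the three pairs listed. The determinants of their Dehn invariants are $-30\tau$, $-15$ and $15\tau^2$.
\end{proof}

\subsection{Regular faces}

When a convex polyhedron is dissected into tetrahedra, each of its faces is dissected into faces of the pieces. For tiles whose sizes are powers of $\tau$, the next lemma was proved in~\cite{OP} by comparing areas. Comparing angles removes the restriction on the sizes.

\begin{lemma}\label{l:regular}
If a regular triangle is dissected into regular triangles and triangles similar to golden triangles, then only regular triangles occur.
\end{lemma}

\begin{proof}
Otherwise, let $Y$ be a vertex of the convex hull of the union of the golden triangles. Every golden triangle containing $Y$ has a vertex there. The sum of their angles at $Y$ is positive and less than $180^\circ$, so it is $36^\circ$, $72^\circ$, $108^\circ$ or $144^\circ$. But the large triangle, and each regular piece containing $Y$, occupies a multiple of $60^\circ$ around $Y$. So the sum is also a multiple of $60^\circ$, a contradiction.
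\end{proof}

\begin{lemma}[Tutte~\cite{Tu}]\label{l:tutte}
If a regular triangle of side $1$ is dissected into regular triangles, then their sides $t_i$ are rational.
\end{lemma}

\begin{proof}
We include a short proof by the usual device of a $\Q$-linear functional. Passing from piece to piece across common segments, we see that all sides are parallel to those of the large triangle. Choose affine coordinates in which this triangle is $x,y\ge0$, $x+y\le1$.

Let $\varphi:\R\to\Q$ be $\Q$-linear with $\varphi(1)=0$. Give the directed segment from $(x_1,y_1)$ to $(x_2,y_2)$ the weight $\varphi(x_1)\varphi(y_2)-\varphi(x_2)\varphi(y_1)$. The weight changes sign with the direction. It is additive along any line on which $x$, $y$ or $x+y$ is constant, because $(\varphi,\varphi)$ maps such a line into a line. The counterclockwise boundary of a piece of side $t$ has weight $\varphi(t)^2$, whichever way the piece points. Interior segments cancel, so $\sum\varphi(t_i)^2=\varphi(1)^2=0$. Thus every such $\varphi$ vanishes at $t_i$, and $t_i\in\Q$.
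\end{proof}

\subsection{Arbitrary factors and sizes}

A \emph{substitution scheme} consists of a nonempty finite list $X_1,\dots,X_N$ of tetrahedra, each similar to a golden tetrahedron, and of a dissection of every $X_i$ into at least two pieces. Each piece is given as a congruent copy of $(X_j)_{(r)}$ for some index $j$ and some \emph{ratio} $r>0$. A shape may occur in the list many times or not at all. Let $\Gamma$ be the multiplicative group generated by all the ratios.

\begin{theorem}\label{t:main}
For every substitution scheme, the group $\Gamma$ contains
\begin{itemize}
\item[\rm(a)] a rational number other than $1$;
\item[\rm(b)] a number none of whose positive integer powers is rational.
\end{itemize}
In particular, $\Gamma$ has rank at least two.
\end{theorem}

\begin{proof}
(a) Let $\rho_i$ be the side of the regular faces of $X_i$. Choose a piece of $X_i$ which has a face inside a regular face of $X_i$. Let $j(i)$ be its index and $r_i$ its ratio. By Lemmas~\ref{l:regular} and~\ref{l:tutte}, $r_i\rho_{j(i)}/\rho_i$ is rational. The map $i\mapsto j(i)$ has a cycle, and the product of the $r_i$ along this cycle is rational. The product is less than $1$, since $r_i^3\Vol X_{j(i)}<\Vol X_i$.

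(b) Suppose that every element of $\Gamma$ has a rational power. Then $\Gamma\cap\Q$ has finite index in $\Gamma$. Replace the list by the tetrahedra $(X_i)_{(g)}$, where $g$ runs over representatives of the cosets. Every piece of such a tetrahedron is a rationally scaled copy of a member of the new list. So we may assume that all ratios are rational. We may also pass to a minimal nonempty sublist which contains the indices of all pieces of its members.

For $k=1,3$, let $(M_k)_{ij}$ be the sum of $r^k$ over the pieces of $X_i$ with index $j$. The matrices $M_1$ and $M_3$ are rational and nonnegative. By minimality they are irreducible. Write $X_i=(T_i)_{(s_i)}$ with $T_i$ golden, and rescale the whole list so that $s_1=1$.

\emph{Volumes.} The positive vector $\vec v=(\Vol X_i)$ satisfies $M_3\vec v=\vec v$. By the Perron--Frobenius theorem the kernel of the rational matrix $M_3-I$ is one-dimensional. So $\vec v$ is proportional to a rational vector:
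\begin{equation}\label{e:comm}
s_i^3\,\Vol T_i/\Vol T_1\in\Q\qquad\text{for all }i.
\end{equation}
In particular $s_i^3\in K$.

\emph{The Perron root of $M_1$.} Let $\vec y>0$ be a left Perron vector of $M_1$, with eigenvalue $\mu$, and put $\ell_i=(\Vol X_i)^{1/3}$. The entry $(M_1\vec\ell\,)_i$ is the sum of the cube roots of the volumes of the pieces of $X_i$. There are at least two pieces, so this sum exceeds $\ell_i$. Pairing with $\vec y$ gives $\mu>1$.

\emph{Dehn invariants.} By additivity,
\begin{equation}\label{e:dehn}
\sum_j (M_1)_{ij}\,s_j\Dn(T_j)=s_i\Dn(T_i).
\end{equation}
Let $L=K(s_1,\dots,s_N)$, and let $\tr:L\to K$ be the trace divided by $[L:K]$. If $s_i\in K$, then $\tr s_i=s_i$. If $s_i\notin K$, then $t^3-s_i^3$ has no root in the real field $K$. It is therefore the minimal polynomial of $s_i$, and $\tr s_i=0$.

Since $\Dn(T_j)\in K^2$, we can apply $\tr$ to both coordinates of~\eqref{e:dehn}. We obtain the same equations with $\tr s_j$ in place of $s_j$. Pairing them with $\vec y$ and using $\mu\ne1$, we find
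\begin{equation}\label{e:zero}
\sum_{i:\ s_i\in K} y_i\,s_i\,\Dn(T_i)=0 .
\end{equation}
The coefficients are positive, and the term $i=1$ is present. By~\eqref{e:comm} and Lemma~\ref{l:pairs}, all the $T_i$ in~\eqref{e:zero} belong to one of the pairs $\{A,B\}$, $\{C,F\}$, $\{D,G\}$. The two Dehn invariants in that pair are independent over $\R$, which contradicts~\eqref{e:zero}.

Finally, the numbers in (a) and (b) are multiplicatively independent.
\end{proof}

\begin{corollary}\label{c:main}
No nonempty finite family of tetrahedra similar to golden tetrahedra has a stone inflation with any factor $\lambda>1$.
\end{corollary}

\begin{proof}
By iterating the inflation we may assume that every inflated prototile consists of at least two tiles. This gives a substitution scheme with all ratios equal to $1/\lambda$, so that $\Gamma$ is cyclic.
\end{proof}

The corollary also covers coloured or decorated tiles, since the members of the list need not be distinct.

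\section{Dissections of golden tetrahedra}

In this section an equation such as $X=Y+2Z$ means that $X$ can be dissected into one copy of $Y$ and two copies of $Z$.

\subsection{Coordinates}

Put $p=\tau^{-1}$ and $q=\tau^{-2}$, so that $p+q=1$, $p-q=pq$ and $\tau=1+p$. Take a basis $P_1,P_2,P_3$ of vectors of length $\tau^2$ at mutual angles $36^\circ$. In this basis
\[
|(x,y,z)|^2=\tau^4\bigl(x^2+y^2+z^2+\tau(xy+yz+zx)\bigr).
\]
Permutations of the coordinates are isometries. Every length used below can be read from the following list, up to sign, order of coordinates and scaling:
\begin{equation}\label{e:len}
\begin{array}{lllll}
\text{length }\tau: & (p,0,0), & (1,-1,0), & (1,-p,0), & (p,p,-1);\\
\text{length }1: & (q,0,0), & (p,-p,0), & (p,-q,0), & (q,q,-p).
\end{array}
\end{equation}
We shall use the linear forms
\[
\sigma=x+y+z,\qquad u=\tau\sigma-px,\qquad v=\tau\sigma-py,\qquad w=\tau\sigma-pz .
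\]

The triangle $\Delta=P_1P_2P_3$ is regular with side $\tau$ and lies in the plane $\sigma=1$. Write $[Y]$ for the pyramid over $\Delta$ with apex $Y$, and put $E=(1,1,-p)$. By~\eqref{e:len},
\[
\begin{array}{lll}
[(0,0,0)]=F_{(\tau)}, & [(0,0,p)]=A, & [(0,0,\tau)]=D_{(\tau)},\\[2pt]
[E]=B_{(\tau)}, & [(p,p,0)]=C, & [(q,q,q)]=G .
\end{array}
\]
The last three pyramids are cut from the cone
\[
W=\{\sigma\ge1,\ u\le\tau,\ v\le\tau\},
\]
whose apex is $P_3$, by the inequalities $x+y+\tau z\ge1$, $z\ge0$ and $w\le\tau$ respectively.

Let $T(d,e)$ be the tetrahedron with two opposite edges $d,e$ and four edges $\tau$. Then $A=T(1,\tau)$ and $B_{(\tau)}=T(\tau,\tau^2)$. The tetrahedron $\ms a=T(1,\tau^2)$ is one of the Mosseri--Sadoc tiles.

The next lemma includes the inflations of $B,D,F$ found in~\cite{PHK}.

\begin{lemma}\label{l:cuts}
There are dissections
\[
F_{(\tau)}=A+D_{(\tau)},\quad D_{(\tau)}=C+\ms a,\quad B_{(\tau)}=C+G,\quad C=G+\ms a_{(p)},\quad \ms a=D+F .
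\]
In the first four, the first piece contains a regular face of the whole.
\end{lemma}

\begin{proof}
Each is a cut by the plane through an edge and a point of the opposite edge. For the four pyramids, take respectively $P_1P_2$ and $(0,0,p)$; $P_2P_3$ and $(p,0,p)$; $P_1P_2$ and $(p,p,0)$; $P_1P_2$ and $(q,q,q)$. For $\ms a=\conv(0,pP_1,pP_2,P_3)$, take the plane through $pP_1,pP_2,pP_3$. The pieces are identified by~\eqref{e:len}.
\end{proof}

\subsection{Inflation of a single tile}

For a tetrahedron $T$, let $O(T)$ be the octahedron spanned by the midpoints of the edges of $T_{(2)}$. The planes parallel to the faces of $T_{(n)}$ which divide its edges into $n$ equal parts cut it into copies of $T$ and of $O(T)$.

\begin{lemma}\label{l:oct}
There are dissections
\begin{gather*}
O(A)=2B_{(\tau)}+2\ms a,\qquad O(B_{(\tau)})=2A+2\ms a,\qquad O(\ms a)=2A+2B_{(\tau)},\\
O(D_{(\tau)})=3A+B+2C+2F+2G .
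\end{gather*}
\end{lemma}

\begin{proof}
In $O(T(d,e))$ consider the diagonal joining the midpoints of the two distinguished edges. By Euler's identity for a quadrilateral, its length $f$ satisfies $d^2+e^2+f^2=4\tau^2$. The other four vertices form a parallelogram with sides $d,e$, and they are at distance $\tau$ from both ends of the diagonal. Cutting along the diagonal gives $2T(d,f)+2T(e,f)$. Since $1+\tau^2+\tau^4=4\tau^2$, this proves the first three formulas.

Now take $D_{(\tau)}=\conv(0,P_1,P_2,pP_3)$. The parallelepiped $[0,1]^2\times[0,p]$ consists of this tetrahedron, its image under the central symmetry, and a copy of $O(D_{(\tau)})$. Cut the octahedron by the planes $w=\tau$ and $w=\tau+p$, which the central symmetry interchanges. Put
\[
\begin{array}{llll}
H_1=(1,0,0), & H_2=(1,0,p), & H_3=(0,1,p), & H_4=(0,1,0),\\
U_+=(p,0,p), & U_-=(1,q,0), & V_+=(0,p,p), & V_-=(q,1,0).
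\end{array}
\]
The part $w\le\tau$ is the pyramid with apex $pP_3$ over the trapezoid $H_1H_4V_+U_+$. Its four lateral edges have length $\tau$. The trapezoid has sides $\tau,1,1,1$ and diagonals $\tau$, so the diagonal $H_4U_+$ splits the pyramid into $A+C$. The part $w\ge\tau+p$ is congruent to this one.

The middle part is the convex hull of the eight points above. Its vertex $V_\pm$ has exactly three neighbours, $H_3,H_4,U_\pm$, and with them it spans a copy of $G$. Removing these two tiles leaves the convex hull of $U_+,U_-$ and the square $H_1H_2H_3H_4$. The segment $U_+U_-$ crosses the interior of the square at the point $\frac12(1+p,q,p)$. So this convex hull consists of the four tetrahedra spanned by $U_+U_-$ and the sides $H_1H_2$, $H_2H_3$, $H_3H_4$, $H_4H_1$. By~\eqref{e:len} they are $B$, $F$, $A$, $F$.
\end{proof}

\begin{lemma}\label{l:no}
For an integer $n\ge2$, none of $B_{(n)},C_{(n)},D_{(n)},F_{(n)},G_{(n)}$ can be dissected into golden tetrahedra.
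\end{lemma}

\begin{proof}
Let $Z(T)$ be the rational combination of tiles with volume $\Vol T$ and Dehn invariant zero. By~\eqref{e:Z},
\[
Z(B)=\tfrac13(Z_2-Z_1),\qquad Z(D)=Z(G)=\tfrac13Z_1-\tfrac16Z_2,\qquad Z(C)=Z(F)=\tfrac16Z_2 .
\]
By Lemma~\ref{l:count}, the numbers of tiles in a dissection of $T_{(n)}$ must be the coefficients of $nT+(n^3-n)Z(T)$. For $T=B$ the coefficient of $G$ is negative. For $T=D$ and $T=G$ the coefficient of $B$ is negative. These three cases are therefore impossible.

For $T=C$ and $T=F$ we learn that \emph{the tiles $D$ and $G$ do not occur}. Call the regular face of $T_{(n)}$ its base. By Lemmas~\ref{l:regular} and~\ref{l:tutte}, the base is dissected into regular triangles, all of side $1$ if $T=F$ and all of side $\tau$ if $T=C$. Filling the base row by row shows that they form the usual triangular grid.

\emph{The case $T=F$.} Every triangle of the grid carries a tile $B$ or $F$. Suppose that the tiles on two adjacent triangles have dihedral angles $\theta_1,\theta_2$ at the common edge. The gap $\pi-\theta_1-\theta_2$ is a sum of dihedral angles of tiles, so it is either zero or at least $\beta$. Two tiles $F$ would leave the gap $\pi-2\delta\approx21.6^\circ$. Hence some triangle carries a tile $B$.

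This tile has the angle $\pi-\gamma$ at one side of its triangle. That side is not on the boundary of the base, where $F_{(n)}$ has the smaller angle $\delta$. The neighbouring tile has the angle $\beta$, $\delta$ or $\pi-\gamma$ there. The gap is then $\gamma-\beta\approx4.4^\circ$ or negative, a contradiction.

\emph{The case $T=C$.} Place $C_{(n)}$ in the cone $W$ as the image of $[(p,p,0)]$ under the homothety with centre $P_3$ and ratio $n$. The grid contains the triangle $\tilde\Delta=P_1P_2J$, where $J=(1,1,-1)$. This triangle carries a tile $A$ or $C$, and each has three possible positions.

The half-turn
\[
Y\mapsto(1,1,0)-Y+\tfrac23(\sigma(Y)-1)(1,1,1)
\]
preserves $\sigma$ and maps $\Delta$ to $\tilde\Delta$. So the apex of a tile $C$ on $\tilde\Delta$ is the image of $(p,p,0)$, $(p,0,p)$ or $(0,p,p)$. Each image has $\sigma=2p$, and its coordinate $x$ or $y$ equals $q+\frac23(p-q)<p$. Then $u$ or $v$ exceeds $2-p^2=\tau$, and the apex lies outside $W$.

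The apex of a tile $A$ on $\tilde\Delta$ is $(q,1,0)$, $(1,q,0)$ or $E$. The first has $u>\tau$ and the second has $v>\tau$. Hence the tile is $\conv(\tilde\Delta,E)$. Its face $P_1P_2E$ is the entire section of $W$ by the plane $x+y+\tau z=1$. No tile can cross this face, so $[E]=B_{(\tau)}$ is a union of tiles. By Lemmas~\ref{l:count} and~\ref{l:cuts}, these tiles are one $C$ and one $G$. But $G$ does not occur.
\end{proof}

\begin{theorem}\label{t:list}
Let $T$ be a golden tetrahedron and $\lambda>0$. Then $T_{(\lambda)}$ can be dissected into golden tetrahedra if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $\lambda=1$;
\item[\rm(ii)] $T=A$ and $\lambda=n$ is a positive integer;
\item[\rm(iii)] $T\in\{B,D,F\}$ and $\lambda=n\tau$ with $n$ a positive integer.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:cuts} and~\ref{l:oct}, the tetrahedra $A$, $B_{(\tau)}$, $D_{(\tau)}$ and their octahedra can be dissected into golden tetrahedra. Hence so can $A_{(n)}$, $B_{(n\tau)}$ and $D_{(n\tau)}$, and also $F_{(n\tau)}=A_{(n)}+D_{(n\tau)}$.

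Conversely, suppose that $T_{(\lambda)}$ is dissected. By Lemmas~\ref{l:regular} and~\ref{l:tutte}, a regular face of it is dissected into regular triangles which all have side $1$ or all have side $\tau$. So the side of this face is $n$ or $n\tau$ for an integer $n$. For $T=B,D,F$ this gives $\lambda=n$ or $\lambda=n\tau$. For $T=A,C,G$ it gives $\lambda=n$ or $\lambda=n/\tau$. The value $n/\tau=n\tau-n$ is impossible, because $T_{(\lambda)}$ has an edge of length $\lambda$, which must be a sum of lengths $1$ and $\tau$. Lemma~\ref{l:no} removes the remaining cases outside the list.
\end{proof}

\begin{remark}
By Lemma~\ref{l:oct}, the three tetrahedra $A$, $B_{(\tau)}$, $\ms a$ have a stone inflation with every integer factor $n\ge2$. So Corollary~\ref{c:main} fails as soon as the one extra shape $\ms a=D+F$ is admitted.
\end{remark}

\subsection{A substitution with two scales}

Lemmas~\ref{l:cuts} and~\ref{l:oct} cut five of the tiles into smaller tetrahedra of golden shapes. It remains to cut $G$. We need three auxiliary polyhedra.

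The first is $S_0=\{x,y,z\ge0;\ u,v,w\le\tau\}$. The plane $\sigma=1$ splits it into $F_{(\tau)}+G$.

The second is $S_1=\{y\ge0;\ u,w\le\tau\le v\}$. It is the tetrahedron with vertices $P_1$, $P_3$, $(q,q,q)$, $(p,0,p)$, and it is congruent to $\ms a_{(p)}$.

The third is $S_2=\{x,y\ge0;\ z\le1;\ w\le\tau\le u,v\}$. Five of its bounding planes pass through $P_3$. On the sixth plane, $w=\tau$, they cut out the pentagon
\begin{equation}\label{e:pent}
(q,q,q),\quad(p,0,p),\quad(q,0,1),\quad(0,q,1),\quad(0,p,p).
\end{equation}
By~\eqref{e:len}, this pentagon is regular with side $p$ and diagonal $1$, and its vertices are at distance $1$ from $P_3$. Two diagonals from one vertex split the pyramid $S_2$ into $A_{(p)}+2C_{(p)}$.

\begin{lemma}\label{l:G}
There is a dissection
\[
G_{(3)}=F_{(p)}+G_{(q)}+3\bigl(A+B_{(\tau)}\bigr)+3\bigl(G+2\ms a_{(p)}+A_{(p)}+2C_{(p)}\bigr).
\]
\end{lemma}

\begin{proof}
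Cut $G_{(3)}=\{\sigma\ge3;\ u,v,w\le3\tau\}$ by the planes $x=1$, $y=1$, $z=1$. The octant $x,y,z\le1$ meets it in one point. Up to permutations of the coordinates, three kinds of parts remain.

\emph{The central part, $x,y,z\ge1$.} Translation by $(-1,-1,-1)$ takes it to
\[
\{x,y,z\ge0;\ u,v,w\le q\tau\}=(S_0)_{(q)}=F_{(p)}+G_{(q)} .
\]

\emph{Three corner parts, such as $x,y\le1\le z$.} Translation by $(0,0,-2)$ takes this part to
\[
\{x,y\le1;\ \sigma\ge1;\ u,v\le\tau;\ w\le3\tau-2\}.
\]
The four planes $x=1$, $y=1$, $u=\tau$, $v=\tau$ pass through $E$. On the plane $\sigma=1$ they cut out the rhombus $\Delta\cup\tilde\Delta$, where $\tilde\Delta=P_1P_2J$ and $J=(1,1,-1)$ as before. On the pyramid with apex $E$ over this rhombus, the maximum of $w$ is $w(E)=\tau+1<3\tau-2$. So the part is the whole pyramid. It consists of $[E]=B_{(\tau)}$ and $\conv(\tilde\Delta,E)=A$.

\emph{Three side parts, such as $z\le1\le x,y$.} Translation by $(-1,-1,0)$ takes this part to
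\[
S=\{x,y\ge0;\ z\le1;\ \sigma\ge1;\ w\le\tau;\ u,v\le\tau+p\}.
\]
The last two inequalities are redundant, since $u=w+p(z-x)$ and $v=w+p(z-y)$. Cut $S$ by the planes $u=\tau$ and $v=\tau$. By their defining inequalities, the four parts are contained in $G=[(q,q,q)]$, in $S_1$, in the image of $S_1$ under $x\leftrightarrow y$, and in $S_2$. All vertices of these four polyhedra lie in $S$, so the inclusions are equalities. Hence $S=G+2\ms a_{(p)}+A_{(p)}+2C_{(p)}$.
\end{proof}

\begin{theorem}\label{t:two}
There is a substitution scheme on the list $A,B,C,D,F,G$ whose group $\Gamma$ is generated by $3$ and $\tau$. Thus the bound on the rank in Theorem~\ref{t:main} is attained.
\end{theorem}

\begin{proof}
We have $A_{(3)}=11A+4\,O(A)$. Lemmas~\ref{l:cuts} and~\ref{l:oct} therefore give
\begin{gather*}
A=11A_{(1/3)}+8B_{(\tau/3)}+8D_{(1/3)}+8F_{(1/3)},\qquad B=C_{(p)}+G_{(p)},\\
C=G+D_{(p)}+F_{(p)},\qquad D=C_{(p)}+D_{(p)}+F_{(p)},\qquad F=A_{(p)}+D .
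\end{gather*}
For $G$, scale the dissection of Lemma~\ref{l:G} by $1/3$ and use $\ms a=D+F$.
\end{proof}

The stopping rule of~\cite{Sa,SS} now shows that ``finite'' in Corollary~\ref{c:main} cannot be replaced by ``of bounded sizes''.

\begin{corollary}\label{c:inf}
There is a number $\theta\in(0,1)$ such that the family of all tetrahedra similar to golden ones, with volumes in $(\theta,1]$, has a stone inflation with every factor $\lambda>1$.
\end{corollary}

\begin{proof}
Let $\theta$ be the least proportion of volume occupied by a piece in the six dissections of Theorem~\ref{t:two}. Start from $X_{(\lambda)}$, with $X$ in the family, and keep dissecting every piece of volume greater than $1$. A piece has at most $1-\theta$ times the volume of its parent, so the process stops. All final pieces have volumes in $(\theta,1]$.
\end{proof}

\section{Packages of golden tetrahedra}

By a \emph{package} we mean one of the following unions of tiles glued along regular faces:
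\begin{itemize}
\item the tetrahedron $\ms a=D+F$;
\item the polyhedron $\ms m$, which is $B$ with a tile $F$ on each regular face;
\item the tile $A$ with a tile $C$ or $G$, in any position, on each regular face.
\end{itemize}
The package $A+2G$ is denoted by $\ms r$. The Mosseri--Sadoc tiles $\ms z=A+C+G$ and $\ms s=A+2C$ are also packages of the third kind. Call a polyhedron \emph{packed} if it can be dissected into packages.

We use two known dissections. First, $\ms r_{(\tau)}=\ms z+\ms s+\ms m+\ms r$; see~\cite[Fig.~7]{OP} and~\cite[eq.~(19)]{KK}. Second, the regular dodecahedron of edge $1$ is $3\ms m+3\ms r+4\ms a+4\ms z$; see~\cite[eq.~(15)]{KK}.

\begin{lemma}\label{l:packed}
If $P$ is packed, then so is $P_{(\tau)}$.
\end{lemma}

\begin{proof}
It suffices to consider a package. By Lemma~\ref{l:cuts}, $F_{(\tau)}$ consists of a copy of $\ms a$ and a tile $A$ with a tile $C$ on one regular face. The other regular face of this $A$ is the regular face of $F_{(\tau)}$. Each regular face of $D_{(\tau)}=C+\ms a$ or of $B_{(\tau)}=C+G$ belongs to a tile $C$ or $G$. Hence $\ms a_{(\tau)}$ and $\ms m_{(\tau)}$ are packed.

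Since $C=G+\ms a_{(p)}$, a package of the third kind consists of $\ms r$ and at most two copies of $\ms a_{(p)}$. After scaling by $\tau$ it consists of $\ms r_{(\tau)}$ and copies of $\ms a$.
\end{proof}

Let $\Pi(i,j,k)$ be the parallelepiped with edges $\tau^i,\tau^j,\tau^k$ parallel to $P_1,P_2,P_3$.

\begin{lemma}\label{l:box}
The parallelepiped $\Pi(i,j,k)$ is packed whenever $i,j,k\in\{3,4\}$.
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{l:oct} shows that $\Pi(2,2,1)=[0,1]^2\times[0,p]$ is packed. Its middle part is $\ms m+\ms r$. At each end, the tile $C$ of $D_{(\tau)}=C+\ms a$ covers the free regular face of the pyramid $A+C$.

Next, cut $\Pi(2,2,2)=[0,1]^3$ by the six planes on which $u$, $v$ or $w$ equals $\tau$ or $\tau^2$. The central symmetry interchanges these two levels. Any two of $u,v,w$ differ by at most $p<1$, so no point has one of them at most $\tau$ and another at least $\tau^2$. The parts on which three, two or one of the forms are at most $\tau$ are $S_0$, three copies of $S_1$ and three copies of $S_2$. Their central images give seven more parts.

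The remaining part is $\{0\le x,y,z\le1;\ \tau\le u,v,w\le\tau^2\}$. Its face in the plane $w=\tau$ is the pentagon~\eqref{e:pent}. Its face in the plane $z=0$ has the vertices
\[
(p,p,0),\quad(1,q,0),\quad(1,p,0),\quad(p,1,0),\quad(q,1,0),
\]
and is also a regular pentagon of side $p$. By symmetry all twelve faces are such pentagons, so this part is a regular dodecahedron of edge $p$.

Now scale by $\tau$. The dodecahedron becomes packed, and $S_1$ and $S_2$ become packages. The polyhedron $S_0=F_{(\tau)}+G$ is already packed, and it remains so by Lemma~\ref{l:packed}. Hence $\Pi(3,3,3)$ is packed. Lemma~\ref{l:packed} then gives $\Pi(4,4,4)$, $\Pi(3,3,2)$ and $\Pi(4,4,3)$. Finally, $\Pi(3,3,4)=\Pi(3,3,3)+\Pi(3,3,2)$.
\end{proof}

\begin{theorem}\label{t:pack}
Let $\lambda>1$. There is a nonempty finite family of convex polyhedra, each dissected into golden tetrahedra, which has a stone inflation with factor $\lambda$, if and only if $\lambda\in\Z[\tau]$ and $|\lambda'|\le\lambda$.
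\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of sums of the lengths $1$ and $\tau$. Suppose that such a family exists, and let $\ell$ be the length of an edge of a prototile. Then $\lambda^k\ell\in\Lambda$ for all $k\ge0$. So $\lambda\in K$ and $\ell\,\Z[\lambda]\subset\Z[\tau]$, which shows that $\lambda$ is an algebraic integer. Since $|t'|\le t$ for $t\in\Lambda$, we have $|\lambda'|^k|\ell'|\le\lambda^k\ell$ for all $k$. Hence $|\lambda'|\le\lambda$.

For the converse we use a product of one-dimensional substitutions. If $\lambda$ is a rational integer, the single prototile $\Pi(3,3,3)$ suffices. Otherwise $\lambda-\lambda'\ge\sqrt5$. Choose an integer $m$ with $\lambda'<m<\lambda$, taking $m=0$ if $\lambda'<0$. Put $\ell_1=1$ and $\ell_2=\lambda-m$. Then
\[
\lambda\ell_1=m\,\ell_1+\ell_2,\qquad
\lambda\ell_2=(\lambda-m)(m-\lambda')\,\ell_1+(\lambda+\lambda'-m)\,\ell_2 ,
\]
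and all four coefficients are nonnegative integers.

If $t\in\Z[\tau]$ is positive, then $\tau^kt\in\Lambda$ for large $k$, because its conjugate tends to zero. Fix $k$ with $\tau^k\ell_1,\tau^k\ell_2\in\Lambda$. Take the parallelepipeds with edges parallel to $P_1,P_2,P_3$ and of lengths $\tau^{k+3}\ell_1$ or $\tau^{k+3}\ell_2$. Each is a union of the parallelepipeds of Lemma~\ref{l:box}, hence of golden tetrahedra. The two formulas above, applied in each of the three directions, give a stone inflation of this family.
\end{proof}

\begin{remark}
These product tilings do not have icosahedral symmetry. Theorem~\ref{t:pack} does not decide which factors occur if that symmetry is required.
\end{remark}

\section*{Appendix: Independence of the angles}

In~\cite{OP} the independence of $\alpha,\gamma,\pi$ over $\Q$ is deduced from a theorem of Conway, Radin and Sadun~\cite{CRS}. It can also be checked directly. The numbers
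\[
\xi=e^{2i\alpha}=\frac{-3+4i}{5},\qquad \eta=e^{2i\gamma}=\frac{1+4\sqrt{-5}}{9}
\]
have traces $-6/5$ and $2/9$, so they are not roots of unity. A rational relation between $\alpha,\gamma,\pi$ would give $\xi^j=\eta^k$ with integers $j,k$ not both zero. This number lies in $\Q(i)\cap\Q(\sqrt{-5})=\Q$ and has modulus $1$, so it is $\pm1$. This forces $j=k=0$, a contradiction. Since $\beta,\delta,\pi$ span the same space over $\Q$ as $\alpha,\gamma,\pi$, they are independent as well.

\end{document}
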